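# Infrared-finite pQCD couplings with rational beta functions: exact criteria for the absence of Landau singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider all rational beta functions whose coupling $a(Q^2)$ freezes at a simple positive zero. We give necessary and sufficient conditions for $a(Q^2)$ to be holomorphic outside the timelike semiaxis, and show that its spectral function is then nonnegative. For algebraic coefficients, a terminating algorithm finds all Landau singularities exactly, with their winding numbers. If the beta function has only real poles, holomorphy is equivalent to a finite system of polynomial inequalities; with complex poles this can fail. For polynomial beta functions we obtain a closed criterion in every scheme through five loops. Finally, we construct holomorphic schemes in which finitely many beta coefficients, the freezing value and the threshold mass are prescribed arbitrarily.

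## I. INTRODUCTION

Spacelike QCD observables are holomorphic in the squared momentum $Q^2$ outside the negative semiaxis. A coupling $a(Q^2)=\alpha_s(Q^2)/\pi$ used to evaluate them should share this property. Its singularities in $\mathbb C\setminus(-\infty,0]$ are called Landau singularities, and we call a coupling without them *Landau-free*. An infrared fixed point $a_0$ removes them from the positive axis, but they may survive at complex $Q^2$.

The two-loop and Padé-improved three-loop couplings were analysed by Gardi, Grunberg and Karliner [1], and the three-loop coupling by Gardi and Grunberg [2]. The latter authors also argued that the exponent $\kappa=\beta'(a_0)$ cannot exceed unity in a Landau-free scheme, and noted that this is not sufficient. Grunberg [3] obtained sufficiency under an assumption on the origin of the singularities. Magradze [4] located them in the three- and four-loop $\overline{\rm MS}$ scheme. Special families with $\kappa=1$ and a positive threshold mass were studied, partly numerically, in Refs. [5,6].

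To our knowledge, the most general treatment is that of Contreras, Cvetič and Orellana [7]. For a class of rational beta functions they derived equations that every Landau singularity must satisfy. These equations contain undetermined integer winding numbers and can have infinitely many solutions. In their examples, the true singularities are selected by numerical integration of the renormalization group equation (RGE).

Here we solve this selection problem, and drop the restrictions of Ref. [7] on degrees and on repeated zeros. We use the length element $|da|/|\beta(a)|$. Its geometry, including the expression of strip widths through residues, is well known for quadratic differentials and holomorphic vector fields [8–10]. Our contribution is to determine which singularities the physical solution reaches, and to derive the resulting criteria.

In Sec. II we continue the implicit solution of the RGE to complex momenta. Section III contains the general criterion, the exact algorithm, and the algebraic and closed criteria (Results 1–4). In Sec. IV we treat examples and construct holomorphic schemes with prescribed data (Result 5). Section V is a summary.

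## II. THE IMPLICIT SOLUTION AND ITS CONTINUATION

Let $F(z)=a(Q^2)$, with $z=\ln(Q^2/\Lambda^2)$, obey $dF/dz=\beta(F)$, where

$$
\beta(a)=-\beta_0a^2\,\frac{\prod_{j=0}^{M}(1-a/a_j)}{\prod_{k=1}^{N}(1-a/\tilde a_k)}=-\beta_0a^2-\beta_1a^3-\dots \tag{1}
$$

The fraction has real coefficients and is in lowest terms, and $\beta_0>0$. The zero $a_0>0$ is simple, and no other $a_j$ or $\tilde a_k$ lies in $(0,a_0]$. The degrees $M,N$ are arbitrary. The first Riemann sheet is $|{\rm Im}\,z|<\pi$.

We put $t=1/(\beta_0a)$, $t_j=1/(\beta_0a_j)$, $u_k=1/(\beta_0\tilde a_k)$ and $b=\beta_1/\beta_0^2$. Then

$$
\frac{dz}{dt}=R(t)\equiv t^{M+1-N}\frac{\prod_k(t-u_k)}{\prod_j(t-t_j)}=1-\frac bt+O(t^{-2}). \tag{2}
$$

Let $B_p$ be the residue of $R$ at a pole $p$. A simple zero $a_j$ gives $B_{t_j}=1/\beta'(a_j)$; in particular, $B_{t_0}=1/\kappa>0$. The expansion at infinity gives

$$
\sum_pB_p=\sum_jt_j-\sum_ku_k=-b. \tag{3}
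$$

The implicit solution (cf. [5,7]) is

$$
z=H(t)\equiv t+E(t)+\sum_pB_p\ln(t-p). \tag{4}
$$

The rational function $E$ comes from repeated poles and vanishes at infinity. Principal logarithms on $I=(t_0,\infty)$ fix the definition of $\Lambda$. Since $R>0$ on $I$, the function $H$ maps $I$ increasingly onto $\mathbb R$. We denote its inverse by $T$, so that $F=1/(\beta_0T)$.

Let $X$ be the $t$-plane without the poles of $R$. The *singular set* $\Sigma\subset X$ consists of the $u_k$, together with $t=0$ if $N\le M+1$. It is never empty. Let $k_s\geq0$ be the order of vanishing of $R$ at $s\in\Sigma$. In a suitable local coordinate $w=t-s+\dots$,

$$
H(t)-H(s)=\frac{C\,w^{k_s+1}}{k_s+1},\qquad C\neq0. \tag{5}
$$

Lengths will always be measured by $\int|R||dt|=\int|da|/|\beta(a)|$. The poles of $R$ and $t=\infty$ are infinitely far away, so closed bounded subsets of $X$ are compact.

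As in the numerical integration of Ref. [7], we continue the coupling at fixed $|Q^2|$. For real $x$, the *ray* $\gamma_x$ is the solution of

$$
\frac{d\gamma_x}{dy}=\frac{i}{R(\gamma_x)},\qquad\gamma_x(0)=T(x), \tag{6}
$$

in $X\setminus\Sigma$, on its maximal interval $0\le y<Y(x)$. The parameter $y$ is arc length. Rays with $Y(x)<\infty$, which we call finite, have three properties.

1. *A finite ray ends at some $s\in\Sigma$, and $F$ is singular at $z_*=x+iY(x)$.* The ray has a limit in $X$ because its length is finite. If the limit were not in $\Sigma$, the ray could be prolonged. For $s=0$ the function $F$ is unbounded, and for $s\ne0$ its derivative is.

2. *A finite ray is a simple arc lying, apart from its ends, in ${\rm Im}\,t>0$.* It starts upwards. If $\gamma_x(y_1)$ is real for some $0<y_1<Y(x)$, then $\overline{\gamma_x(2y_1-y)}$ also solves (6) and prolongs the ray to a periodic one. Hence $Y(x)=\infty$. A self-intersection also forces periodicity.

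3. *There are at most $\max\{N,\lfloor(M+N+3)/2\rfloor\}$ finite rays.* By (5), a ray can reach $s$ in only $k_s+1$ equally spaced directions, and each direction determines at most one ray. For real $s$, at most $\lfloor k_s/2\rfloor+1$ directions lie in the upper half-plane. Thus the $u_k$ account for at most $N$ rays, and $t=0$, when it belongs to $\Sigma$, for at most $\lfloor(M+3-N)/2\rfloor$.

We set $T(x+iy)=\gamma_x(y)$ and $T(\bar z)=\overline{T(z)}$. Locally $T$ is an inverse of $H$. Hence $F$ is holomorphic in the plane with finitely many vertical cuts, which run outwards from the points $z_*$ and $\bar z_*$. We count as Landau singularities the tips with ${\rm Im}\,z_*<\pi$, and their conjugates. (If $k_s=0$, the tip is a simple pole and needs no cut. By reflection, it recurs at odd multiples of $Y(x)$.)

The number

$$
\theta=\min_xY(x)>0
$$

is the half-width of the largest strip $|{\rm Im}\,z|<\theta$ in which $F$ is holomorphic. It does not depend on the choice of cuts. The coupling is Landau-free exactly when $\theta\ge\pi$.

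## III. LANDAU SINGULARITIES IN THE COMPLEX $Q^2$-PLANE

### A. Conditions for their absence

We first show that

$$
\theta={\rm dist}(I,\Sigma). \tag{7}
$$

Suppose a path $t(\lambda)$ of length less than $\theta$ starts at $T(x)$ and first meets $\Sigma$ at its end. Then $z(\lambda)=x+\int R\,dt$ stays in $|{\rm Im}\,z|<\theta$. Uniqueness of the local inverse of $H$ gives $t(\lambda)=T(z(\lambda))$, by continuity also at the end. This is impossible, because $T$ avoids $\Sigma$. Hence $\theta\le{\rm dist}(I,\Sigma)<\infty$, and the shortest finite ray gives equality.

Next, we show that

$$
{\rm Im}\,T(z)>0\qquad\text{for }0<{\rm Im}\,z<\theta. \tag{8}
$$

Otherwise $T$ is real at a point of some line ${\rm Im}\,z=y_1\in(0,\theta)$. The equation $\partial_xT=1/R(T)$ has real coefficients, so $T$ is real on the whole line. By property 2 no ray is then finite, which contradicts $\theta<\infty$.

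The function $e^{\kappa H}$ is a local coordinate at $t_0$. For sufficiently negative ${\rm Re}\,z$ we therefore have

$$
T(z)=t_0+\varphi(e^{\kappa z}),\qquad\varphi(0)=0,\quad\varphi'(0)>0, \tag{9}
$$

where $\varphi$ has real Taylor coefficients. This is real on ${\rm Im}\,z=\pi/\kappa$. Equation (8) thus implies $\theta\le\pi/\kappa$, which proves the necessary condition of Ref. [2] for the whole class (1).

We define rational functions of $a$ by

$$
\mu_0=a,\qquad\mu_{n+1}=\frac{n\mu_n-\beta\,\mu_n'}{n+1}.
$$

By the RGE, $\mu_n(a(Q^2))=(-Q^2)^na^{(n)}(Q^2)/n!$.

**Result 1.** *For every beta function (1), the following are equivalent.*

- *(a) The coupling is Landau-free.*
- *(b) Every path from $(0,a_0)$ to a pole of $\beta$ or to $a=\infty$ has $\int|da|/|\beta(a)|\ge\pi$.*
- *(c) There is a nonnegative measure $\varrho$ with $a(Q^2)=\int_0^\infty d\varrho(\sigma)/(\sigma+Q^2)$.*
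- *(d) At one, and then at every, $a\in(0,a_0)$, one has $\sum_{j=0}^l(-1)^j\binom lj\mu_{n+j}(a)\ge0$ for all $n,l\ge0$.*

*When these hold, the cut $(-\infty,-M_{\rm thr}^2]$ has $M_{\rm thr}>0$ if and only if $\kappa=1$. In that case, with $s$ the largest real point of $\Sigma$,*

$$
M_{\rm thr}^2=\Lambda^2\exp{\rm Re}\,H(s+i0). \tag{10}
$$

*Proof.* The equivalence of (a) and (b) is Eq. (7). If $N>M+1$, paths to $a=\infty$ have infinite length and impose no condition.

Suppose $f$ is holomorphic off $(-\infty,0]$, nonnegative on the positive axis, and satisfies ${\rm Im}f\le0$ in the upper half-plane. The Stieltjes representation theorem [11] states that $f-f(+\infty)$ has the form in (c). By (8) and $a(+\infty)=0$, (a) therefore implies (c).

Given (c), we have $\mu_n=\int\xi^n\,d\varrho/(\sigma+Q^2)$ with $\xi=Q^2/(\sigma+Q^2)\in[0,1]$. This gives (d).

Given (d) at one point, Hausdorff's moment theorem [12] yields $\mu_n=\int_0^1\xi^nd\nu(\xi)$ with $\nu\ge0$. The Taylor series of $a(Q'^2)$ about $Q^2$ then sums to $\int d\nu(\xi)/(1-\xi+\xi Q'^2/Q^2)$, which proves (a).

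Since $\kappa\le1$, Eq. (9) shows that $a$ is holomorphic at $Q^2=0$ exactly when $\kappa=1$. In that case $t$ decreases from $t_0$ through real values as $Q^2$ moves along the negative axis. It approaches the first point $s\geq 0$ that belongs to $\Sigma$ or is a pole of $R$. If $s$ were a pole, it would never be reached. The coupling would then be entire and $\varrho$ would vanish, which is absurd. Hence $s\in\Sigma$, and (4) gives (10). ∎

### B. Exact determination of the winding numbers

Instead of searching over winding numbers, we follow backwards the finitely many rays that can end in $\Sigma$. Approximations alone cannot decide whether such a ray hits another singular point, or whether ${\rm Im}\,z_*=\pi$. The second case matters, since every scheme with $M_{\rm thr}>0$ has $\theta=\pi$.

Assume that the coefficients of $\beta$ are algebraic numbers. Let $\mathcal L$ be the set of numbers $\lambda_0+\sum_j\lambda_j\ln\omega_j$, with algebraic $\lambda_j$, algebraic $\omega_j\ne0$, and specified branches. It contains $\pi$ and the real and imaginary parts of its elements. By Baker's theorem [13, Thm. 3.1], such a number either vanishes or exceeds an effectively computable positive bound in modulus. The sign of a real element of $\mathcal L$ can therefore be decided in finitely many steps.

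A *chart* is a disc $|t-q|\le r$, with $q$ algebraic and $r>0$ rational, such that:

- $R=C(t-q)^k(1+e(t))$ in the disc, with $k\ge0$ and $|e|\le1/4$;
- the disc contains no point of $\Sigma$ except possibly $q$;
- the disc meets the real axis only if $q$ is real.

These conditions are decidable [14], so the charts can be listed in a fixed order. Their *cores* $|t-q|<r/8$ cover $X$.

In a chart we have

$$
\int_q^tR\,dt=\frac{Cw^{k+1}}{k+1},\qquad w=(t-q)(1+\tilde e)^{1/(k+1)},
$$

where $\tilde e$ is a weighted average of $e$ along the segment from $q$ to $t$, so $|\tilde e|\le1/4$. The derivative $w'=(1+e)(1+\tilde e)^{-k/(k+1)}$ has positive real part. Hence $w$ is injective on the disc and can be inverted to any prescribed accuracy.

To each chart we attach a rational step $0<\delta\le|C|r^{k+1}/(2k+2)$. The distance from the circle of radius $r/4$ to the boundary is at least $9|C|r^{k+1}/[16(k+1)]$, which exceeds $\delta$.

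For each $s\in\Sigma$, consider the $k_s+1$ curves on which $H(t)-H(s)=-i\tau$, $\tau\ge0$. Follow each from $\tau=0$ by repeating these steps.

1. Go through the list of charts. For each, approximate the current point within $r/16$, and accept the chart if the approximation is within $3r/16$ of $q$. Take the first accepted chart. The current point is then within $r/4$ of $q$, and a chart whose core contains it is always accepted.

2. Append $q$ to the polygon $P$ of successive centres, which starts at $s$. Put $\zeta=-i\tau-\int_PR\,dt\in\mathcal L$. The next piece of the curve is
$$Cw^{k+1}/(k+1)=\zeta-i\tau',\qquad0<\tau'\le\delta,$$
with the root fixed by continuity, or initially by the chosen direction. This piece stays in the chart.

3. If $q\in\Sigma$, ${\rm Re}\,\zeta=0$ and $0<{\rm Im}\,\zeta\le\delta$, the curve hits $\Sigma$. Discard it.

4. If $q\in I$ and $0<{\rm Im}\,\zeta\le\delta$, the curve meets $I$. Stop and record
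$$z_*=H(q)-\int_PR\,dt. \tag{11}$$

5. Otherwise increase $\tau$ by $\delta$. Discard the curve once $\tau>\tau_{\max}\equiv\pi\max(1,1/\kappa)$.

**Result 2.** *For algebraic coefficients this procedure terminates. The recorded points with ${\rm Im}\,z_*<\pi$, and their conjugates, are exactly the Landau singularities. The least recorded ${\rm Im}\,z_*$ equals $\theta$. In particular, it is decidable whether the coupling is Landau-free.*

*Proof.* Consecutive discs overlap. Their union is simply connected, contains no pole of $R$, and contains the segment joining their centres. Hence $\zeta$ equals $\int_q^tR\,dt$ at the current point.

A chart meets $\Sigma$ only at its centre, and it meets $I$ only if $q\in I$. In the latter case $k=0$, and by injectivity and reflection symmetry $\int_q^tR\,dt$ is real only for real $t$. Steps 3 and 4 therefore detect every contact with $\Sigma$ or $I$. All their tests concern elements of $\mathcal L$.

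A curve that reaches $I$ without meeting $\Sigma$ is a finite ray traversed backwards, and every finite ray arises in this way. Since $\theta\le\pi/\kappa$, the shortest one is recorded.

Finally, the compact set ${\rm dist}(t,\Sigma)\le\tau_{\max}$ is covered by finitely many cores. Step 1 thus uses only a finite initial part of the list, and the steps $\delta$ have a positive lower bound. ∎

Equation (11) is an exact expression. The winding numbers of Ref. [7] are read off from the polygon $P$, whose vertices are algebraic.

### C. Beta functions with real poles

Suppose that all $\tilde a_k$ are real; this includes polynomial $\beta$. Every finite ray then ends at a real $s$. Together with the segment from $s$ to $T(x)$, indented above the real poles of $R$, it forms a positively oriented Jordan curve. Let $J$ be the set of poles enclosed. The residue theorem gives

$$
z_*=H(s+i0)+2\pi i\sum_{p\in J}B_p, \tag{12}
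$$

$$
\frac{{\rm Im}\,z_*}{\pi}=S(s,J)\equiv\sum_{p\ {\rm real},\ p>s}B_p+2\sum_{p\in J}{\rm Re}\,B_p, \tag{13}
$$

with principal logarithms in $H$. Each winding number is thus $0$ or $1$.

There is also a constraint on angles. Along a simple smooth arc from $A$ to $A'$, the tangent turns by $\Delta\arg(t-A)+\Delta\arg(t-A')$. This is Hopf's secant argument [15]: the direction of a chord is continuous on the triangle of ordered parameter pairs, so its increment along the diagonal equals that along the other two sides. If $R\,dt$ has constant phase along the arc, it follows that

$$
\Delta\arg R+\Delta\arg(t-A)+\Delta\arg(t-A')=0. \tag{14}
$$

For a finite ray, let $\alpha\in(0,\pi)$ be the limit of $\arg(t-s)$. Let $n_s$ be the number of poles minus the number of zeros of $R$ in $(s,\infty)$, and $n_J$ the number of poles in $J$, all with multiplicity. Then $\Delta\arg R=k_s\alpha-\pi n_s-2\pi n_J$, and the other two terms in (14) are $\pi/2$ and $\alpha$. We obtain a selection rule, which is a version of Teichmüller's lemma [8]:

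$$
(k_s+1)\alpha=\pi\left(n_s+2n_J-\tfrac12\right). \tag{15}
$$

**Result 3.** *Fix $M$ and $N$. Among beta functions with real poles, the Landau-free ones are described by a finite Boolean combination of polynomial inequalities in the coefficients of $\beta$. The polynomials have integer coefficients and can be computed. If complex poles are allowed, no such description exists already for $(M,N)=(0,2)$.*

*Proof.* By cylindrical algebraic decomposition [14], the coefficient set splits into finitely many connected semialgebraic cells, each with an algebraic sample point, such that on each cell:

- the zeros and poles vary continuously, with constant multiplicities and a fixed ordering of the real ones;
- any two of the functions $S(s,J)$ agree either everywhere or nowhere.

The function $\theta$ is continuous on each cell. To see this, vary the coefficients near a given point. Uniformly, $|R|\ge{\rm const}/|t-p|$ near each pole and $|R|\ge1/2$ near infinity. Paths of bounded length from $\Sigma$ therefore stay in a fixed compact subset of $X$. Small discs around $\Sigma$ have uniformly small diameter. On the rest of this compact set, the ratio of the perturbed and unperturbed length elements tends uniformly to one. Continuity now follows from (7).

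By (13) and connectedness, $\theta/\pi$ equals one fixed $S(s,J)$ on each cell. Result 2, applied at the sample point, identifies it. The condition $S(s,J)\ge1$ is semialgebraic, which proves the first assertion.

For $(M,N)=(0,2)$ with $u_1=\bar u_2=u$ and ${\rm Im}\,u>0$, the function $H$ is single-valued in the upper half-plane and $\Sigma=\{u,\bar u\}$. Hence

$$
\theta={\rm Im}\,u+\frac{|u-t_0|^2}{t_0}\arg(u-t_0)-\frac{|u|^2}{t_0}\arg u. \tag{16}
$$

This is positive and homogeneous of degree one in $(t_0,u)$. The boundary of the Landau-free region is therefore the nonempty set $\theta=\pi$. If it were semialgebraic over $\mathbb Q$, it would contain an algebraic point. There the nonzero algebraic number ${\rm Im}\,u$ would be an algebraic linear combination of logarithms of algebraic numbers. This is impossible, since such a combination is zero or transcendental [13, Ch. 2]. ∎

### D. Polynomial beta functions through five loops

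Let $N=0$ and $m=M+1$. Then $\Sigma=\{0\}$ and $k_0=m$. We write

$$
S_+=\sum_{p>0}B_p,
$$

which is $\sum_{a_j>0}1/\beta'(a_j)$ when the positive zeros are simple.

If all zeros are real, Eq. (12) leaves exactly one finite ray, and $\theta=\pi S_+$ at any loop order. This agrees with the three- and four-loop formulas of Refs. [2,4].

Through five loops $m\le4$, so the only other possibility is a single pair of simple nonreal poles $c,\bar c$ of $R$, with ${\rm Im}\,c>0$. We must decide whether the shortest ray encloses $c$. Define

$$
\psi=m\arg c-\sum_{t_j\ {\rm real}}\arg(c-t_j), \tag{17}
$$

where every argument lies in $(0,\pi)$ and the sum includes multiplicities. The angle $\psi$ is not reduced modulo $2\pi$.

**Result 4.** *For a polynomial beta function of any degree with exactly one pair of nonreal zeros, counted with multiplicity,*

$$
\frac\theta\pi=\begin{cases}S_+,&\psi\ge0,\\[2pt] S_++2\,{\rm Re}\,B_c,&\psi<0.\end{cases} \tag{18}
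$$

*The coupling is Landau-free if and only if this number is at least one.*

*Proof.* We construct an arc from $0$ to $c$ and compare its direction at $0$ with that of the shortest ray $\gamma$.

The function $\zeta=\exp(H/B_c)$ is a local coordinate at $c$. Continue its inverse $f$ to the largest disc $|\zeta|<r$ whose nonzero points are mapped into $X\setminus\Sigma$. The real-time flow $dt/dx=1/R$ acts there as $\zeta\mapsto\zeta e^{x/B_c}$. Every trajectory in the image is thus periodic, or tends to $c$ in one time direction.

Real points, in contrast, move monotonically along the real axis. Points $T(z)$ with $|{\rm Im}\,z|<\theta$ stay at bounded distance from $T({\rm Re}\,z)$, so they tend to $t_0$ and $\infty$ in the two time directions. The image of $f$ therefore lies in the upper half-plane and is disjoint from the image of the strip. By Liouville's theorem, $r<\infty$.

Each radius has finite length near $|\zeta|=r$, so its image has a limit in $X$. If no limit were $0$, the function $f$ would continue to a larger disc. Hence some radius gives an arc $\Gamma$ joining $0$ to $c$. The lifting argument used for (7) shows that $\Gamma$ is a shortest path to $0$ from each of its points other than $c$. It is therefore simple.

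Let $\alpha_c$ be the angle at which $\Gamma$ leaves $0$, and let $n_0$ be the number of positive $t_j$. Along $\Gamma$,

$$
\Delta\arg t=\arg c-\alpha_c,\qquad\Delta\arg(t-\bar c)=\arg c-\frac\pi2,
$$

$$
\sum_{t_j\ {\rm real}}\Delta\arg(t-t_j)=\sum_{t_j\ {\rm real}}\arg(c-t_j)-\pi n_0.
$$

The phase of $R\,dt=B_c\,d\zeta/\zeta$ is constant on $\Gamma$, so (14) applies. The unknown increment of $\arg(t-c)$ cancels, leaving

$$
(m+1)\alpha_c=\psi+\pi n_0+\frac\pi2.
$$

Subtracting (15), written for $\gamma$ with $n_J\in\{0,1\}$, gives

$$
(m+1)(\alpha_c-\alpha)=\psi+\pi-2\pi n_J. \tag{19}
$$

Near their ends at $0$, each of $\Gamma$ and $\gamma$ bisects a half-disc, in the variables $\ln\zeta$ and $z$ respectively. By (5), these half-discs become sectors of opening $\pi/(m+1)$ in $w$. One lies in the image of $f$ and the other in the image of the strip. They are disjoint, so $(m+1)|\alpha_c-\alpha|\ge\pi$.

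The arc $\Gamma$ crosses neither $\gamma$ nor the real axis. Thus $c$ is enclosed exactly when $\alpha_c<\alpha$. By (19), $n_J=1$ forces $\psi\le0$, and $n_J=0$ forces $\psi\ge0$. At $\psi=0$ the two expressions in (18) agree, because $B_c=|B_c|e^{i(\psi-\pi/2)}$. Equation (13) completes the proof. ∎

## IV. EXAMPLES AND APPLICATIONS

### A. All schemes with $M+N\le2$

Let $\beta_1\ge0$, as for physical numbers of flavours. Equation (3) excludes $(M,N)=(0,0)$ and $(0,1)$. The remaining cases are as follows.

| $(M,N)$ | Case | $\theta$ |
|---|---|---|
| $(1,0)$, $(1,1)$ | all | $\pi/\kappa$ |
| $(2,0)$ | no positive zero other than $a_0$ | $\pi/\kappa$ |
| $(2,0)$ | a second positive zero $a_1$ | $\pi/\kappa+\pi/\beta'(a_1)$ |
| $(0,2)$ | real poles | $\pi/\kappa$ |
| $(0,2)$ | complex poles | Eq. (16) |

The entries with real poles follow from (3) and (13):

- For $(1,0)$ we have $t_1<0$.
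- For $(1,1)$ we have $t_1=u_1-t_0-b<\min(0,u_1)$.
- For $(0,2)$, the relations $u_1+u_2=t_0+b$ and $u_k<t_0$ force $u_k>0$.
- For $(2,0)$ with real zeros, $t_1+t_2<0$, so at most one of these is positive.
- For $(2,0)$ with a complex pair, enclosing $c$ would give ${\rm Im}\,z_*=-\pi b\le0$, which is impossible.

With the parameters quoted in Ref. [7], its three examples give

$$
\theta=\frac{\pi}{0.9}\left[\frac1{0.7\cdot3.0111}-\frac{0.3^3}{0.7\cdot2.3111}\right]\approx1.598,
$$

$$
\theta=\frac{\pi}{4.6585}\approx0.674,\qquad\theta=\frac{\pi}{2.745}\approx1.144.
$$

These match the lowest singularities found there.

Each of these examples has exactly one finite ray. In the third, the candidate $s=0$ has $n_s=0$ and is excluded by (15). The further points reported in Ref. [7], at heights $1.714$ and $2.023$, lie on the cuts that start at the lowest branch points.

### B. The largest freezing value at four loops

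Let $(M,N)=(2,0)$ and $b\ge0$, and fix $t_0$. If $0<t_1<t_0$, put $v=-t_2=b+t_0+t_1$. Then

$$
\frac\theta\pi=-b-B_{t_2}=\frac{v^3}{(v+t_0)(v+t_1)}-b.
$$

This increases with $t_1$, since the logarithmic derivative of the fraction is $3/v-1/(v+t_0)-2/(v+t_1)>0$.

If $a_0$ is the only positive zero, then $t_1t_2>0$ and $\theta/\pi=t_0^3/[t_0(2t_0+b)+t_1t_2]$. This is smaller than the limit of the previous expression as $t_1\to0$.

The supremum of $\theta$ is therefore approached as $t_1\to t_0$. A Landau-free four-loop scheme with freezing value $a_0=1/(\beta_0t_0)$ exists if and only if

$$
(2t_0+b)^3>(1+b)(3t_0+b)^2. \tag{20}
$$

For three flavours, $\beta_0=9/4$ and $b=64/81$, and the sharp upper limit on $a_0$ lies between $0.336$ and $0.337$.

### C. Holomorphic schemes with prescribed data

Reference [7] discusses which scheme coefficients are compatible with freezing. We now ask the same question for holomorphy.

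**Result 5.** *Let $\beta_0>0$, real numbers $\beta_1,\dots,\beta_n$ with $n\ge1$, and positive numbers $a_0$, $\Lambda$, $M_{\rm thr}$ be given. There is a beta function (1), with $M\le n+1$ and $N\le M+1$, that has these expansion coefficients and this freezing value. Its coupling is holomorphic in $\mathbb C\setminus(-\infty,-M_{\rm thr}^2]$ and singular at $-M_{\rm thr}^2$.*

*Proof.* The coefficients fix $R=1+\sum_{j=1}^nr_jt^{-j}+O(t^{-n-1})$. For large $L$ and real $|D|\le\sqrt L$, take

$$
R=1+\frac1{t-t_0}+g(t),\qquad g=\sum_{k=1}^n\frac{d_k}{(t+L)^k}+\frac{DL^n}{(t+L)^{n+1}}, \tag{21}
$$

$$
d_k=\sum_{j=1}^k\binom{k-1}{j-1}L^{k-j}\left(r_j-t_0^{\,j-1}\right).
$$

The identity $t^{-j}=\sum_{k\ge j}\binom{k-1}{j-1}L^{k-j}(t+L)^{-k}$ shows that $R$ has the required expansion.

Since $d_k=O(L^{k-1})$, for large $L$ we have $|g|,|g'|\le1/5$ throughout ${\rm Re}\,t\ge t_0-2$. Then $R>0$ on $I$. The function $\beta=-\beta_0a^2/R$ is of the form (1), with the stated degrees and $\kappa=1$.

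Write $\eta={\rm Im}\,t$ and consider the half-strip ${\rm Re}\,t>t_0-2$, $0<\eta<4$. It contains no zero of $R$. Indeed, a zero requires $|t-t_0|\le5/4$, and then ${\rm Im}\,R\le(-16/25+1/5)\eta<0$.

In the half-strip $H$ is single-valued, and

$$
{\rm Im}\,H\ge\tfrac45\eta+\arg(t-t_0).
$$

The right-hand side is at least $\pi$ on the top side and on the real segment to the left of $t_0$. The same holds on the left side, where $\arg(t-t_0)\ge\pi-\eta/2$. A ray has ${\rm Im}\,H=y$, so for $0<y<\pi$ it can neither leave the half-strip nor meet $\Sigma$. The coupling is therefore Landau-free.

It remains to fix the threshold. We have $R(t_0-2)>0$, and $R\to-\infty$ as $t\to t_0-0$. Every zero in between has $5/6\le t_0-t\le5/4$, where $R'<0$. There is thus exactly one such zero $u$, and it depends continuously on $D$. Equation (10), with $s=\max(0,u)$, gives

$$
\ln\frac{M_{\rm thr}^2}{\Lambda^2}=-(1+b)\ln L-\frac Dn+O(1),
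$$

uniformly for $|D|\le\sqrt L$. For large $L$, the intermediate value theorem yields the prescribed threshold. ∎

The coefficients beyond $\beta_n$ generally grow with $L$. We make no claim about the convergence of perturbation series in these schemes; that issue is discussed in Refs. [5,6].

## V. SUMMARY

For a rational beta function with a simple infrared fixed point, the coupling is Landau-free exactly when the physical interval lies at distance at least $\pi$ from the singular values, measured by $|da|/|\beta(a)|$. It then obeys a dispersion relation with a nonnegative spectral function.

For algebraic coefficients, the winding numbers left open in Ref. [7] are fixed by a terminating procedure, which also settles the borderline cases. We have not estimated its running time. For real poles the criterion is semialgebraic at every order, and for polynomial beta functions it is explicit through five loops. For polynomials with two or more complex pairs of zeros we have no single closed formula, and Results 2 and 3 apply instead.

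At four loops, holomorphy imposes the sharp bound (20) on the freezing value. Among all rational schemes, it places no restriction on finitely many beta coefficients, on the freezing value, or on the threshold mass.

## References

[1] E. Gardi, G. Grunberg and M. Karliner, arXiv:hep-ph/9806462.

[2] E. Gardi and G. Grunberg, arXiv:hep-th/9810192.

[3] G. Grunberg, arXiv:hep-ph/0104098.

[4] B. A. Magradze, arXiv:hep-ph/0512374.

[5] G. Cvetič, R. Kögerler and C. Valenzuela, arXiv:0912.2466 and arXiv:1006.4199.

[6] C. Contreras, G. Cvetič, R. Kögerler, P. Kröger and O. Orellana, arXiv:1405.5815.

[7] C. Contreras, G. Cvetič and O. Orellana, arXiv:2008.03818.

[8] K. Strebel, *Quadratic Differentials* (Springer, 1984).

[9] A. Douady, F. Estrada and P. Sentenac, *Champs de vecteurs polynomiaux sur* $\mathbb C$ (manuscript, 2005); B. Branner and K. Dias, arXiv:0905.2293.

[10] K. Dias and A. Garijo, arXiv:2010.00066; J. Godin and C. Rousseau, arXiv:2407.03287; C. Rousseau, arXiv:2411.09108.

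[11] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012), Ch. 7.

[12] D. V. Widder, *The Laplace Transform* (Princeton, 1941), Ch. III; see Ch. VIII for real-variable characterizations of Stieltjes transforms.

[13] A. Baker, *Transcendental Number Theory* (Cambridge, 1975).

[14] S. Basu, R. Pollack and M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed. (Springer, 2006).

[15] H. Hopf, Compositio Math. **2**, 50 (1935).
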